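\documentclass[12pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\textbf{Rough Synchronization and the Existence of a Universal Time in Weak Quantum Theory}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that roughly synchronized individual times give rise to one universal time, as proposed in R\"omer's scenario for the emergence of time. The clocks need not commute, and their rates are unrestricted. If any two of them agree on earlier and later up to a tolerance $\delta$, then all of them are monotone functions of one observable up to an error $5\delta/2$, however many they are. This constant is optimal in Weak Quantum Theory. In ordinary quantum theory the optimal error is $\delta$. For tracial states we also allow the agreement to fail with probability $\eps$. A universal time then exists with failure probability $O(\eps\log(1/\eps))$, and the logarithm cannot be removed.
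\end{abstract}

\section{Introduction}

The aim of this study is to decide when many individual times, which agree with each other only roughly, combine into a single time.

Every observer orders events by an inner time with a distinguished present, an \textit{A-time} in the terminology of McTaggart \cite{mct}. Physics works with a \textit{B-time}, a bare order of earlier and later that belongs to nobody in particular. R\"omer \cite{roemer} proposed a passage from the first to the second within Weak Quantum Theory \cite{wqt}, which retains complementarity and entanglement but has neither probabilities nor sums of observables. In his scenario a timeless world is split into observers and material systems. These carry time observables $T_i$, which are taken to commute and to be roughly synchronized by entanglement correlations. Repeated redefinition of the $T_i$ is then expected to produce a universal B-time.

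This last step is not proved in \cite{roemer}, and it is not obvious. Small discrepancies might accumulate over many clocks. There may be no clock that runs through the whole of history and could serve as a reference. An average of the clocks is not even defined.

Earlier work on the question falls into three groups.

\begin{itemize}
\item \textit{Conceptual accounts.} Primas \cite{primas} and R\"omer \cite{roemer,now} explain why a shared time should rest on correlations. They give no criterion for approximate agreement to yield such a time.

\item \textit{Relational quantum dynamics.} The Page--Wootters formalism \cite{pw,hsl} starts from a Hilbert space and a Hamiltonian constraint and describes the world relative to a chosen clock. Baumann and Lock \cite{bl} show that two ideal clocks cannot be perfectly synchronized in a normalizable physical state, so that some tolerance is unavoidable. Stoica \cite{stoica} bases time on a global observable built from commuting pointer observables, and takes it that the available timekeepers can be combined into such an observable.

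\item \textit{Exact comonotonicity.} Random variables which never order two outcomes oppositely are monotone functions of one variable \cite{denneberg}; see \cite{vourdas} for a related notion for operators. This is the case of zero tolerance in our problem.
\end{itemize}

We define rough synchronization by implications between propositions alone and prove the following theses.

\begin{itemize}
\item Pairwise synchronization with tolerance $\delta$ yields a universal time with error $5\delta/2$. Neither commutativity nor any relation between the rates is needed, and the number of clocks does not enter. Conversely, a universal time with error $r$ forces synchronization with tolerance $2r$.

\item The constant $5/2$ is optimal in Weak Quantum Theory. For commuting clocks, and for arbitrary clocks in ordinary quantum theory, the optimal constant is $1$.

\item The history described by the universal time is unique within the errors. Its direction is fixed by any one clock, and the arrows of all clocks can be aligned if this is possible for every three.

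\item In a tracial state, a failure probability $\eps$ for pairs leads to a failure probability of order $\eps\log(1/\eps)$ for the universal time. This order is optimal.
\end{itemize}

To our knowledge these results are new for positive tolerance or positive failure probability, also within ordinary quantum theory.

Chapter 2 collects what we need from Weak Quantum Theory. Chapter 3 defines synchronization and universal time, and Chapter 4 illustrates them by toy models. The main theorem is proved in Chapter 5, which ends with a comparison with earlier work. Chapter 6 admits a probability of failure. Chapter 7 states the limits of the results and some open questions.

\section{Propositions and Their Order}

We use the following parts of Weak Quantum Theory \cite{wqt,roemer}.

\begin{itemize}
\item A system has a set $\mathcal Z$ of states, which includes an impossible state $o$. \textit{Propositions} are idempotent maps of $\mathcal Z$ that fix $o$. They include the identity $\one$ and the constant map $0\neq\one$ with value $o$. Each proposition $P$ has a negation $\bar P$ with $P\bar P=\bar PP=0$.

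\item $P$ and $Q$ are \textit{compatible} if $PQ=QP$. Ordinary logic holds for compatible propositions: finitely many pairwise compatible propositions lie in a Boolean algebra of propositions, with $P\wedge Q=PQ$.

\item An \textit{observable} is specified by its spectral family, a family of mutually exclusive propositions whose adjunction is $\one$. This is the convention of Filk and R\"omer \cite{fr}. Functions of an observable are formed by adjunction of its spectral propositions.
\end{itemize}

We write $P\le Q$, and say that $P$ implies $Q$, if $PQ=QP=P$. This is the relation used in \cite{roemer} for increasing families of propositions. It is transitive, since $P\le Q\le R$ gives $PR=PQR=P$ and $RP=RQP=P$. Hence it is a partial order with bounds $0$ and $\one$. Negation reverses it, and only $0$ implies both a proposition and its negation. A \textit{chain} is a totally ordered set of propositions. Two incompatible propositions need not have a least upper bound.

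The timeless state $z$ enters through the choice of the system. We take the system formed by the clocks, let $\mathcal Z$ consist of the states that can be reached from $z$ by its propositions, and assume the above rules for this system. Implications then express the correlations present in $z$. In ordinary quantum theory this means restricting to the closed subspace which the spectral projections of the clocks generate from the state vector. For commuting clocks, $P\le Q$ then says that the outcome ``$P$ and not $Q$'' is impossible in $z$.

\section{Clocks and Rough Synchronization}

A \textit{clock} is an observable with finitely many real readings. Readings whose spectral proposition is $0$ are discarded. The term covers inner times as well as material clocks. For clocks $T_1,\dots,T_n$ we call the propositions
\[
P_i(a)=[\,T_i\le a\,],\qquad a\in\mathbb R,
\]
the \textit{thresholds}. As a function of $a$, $P_i(a)$ is nondecreasing and right-continuous. It equals $0$ for small $a$ and $\one$ for large $a$.

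\begin{definition}
Let $\delta\ge0$. The clocks $T_i$ and $T_j$ are \textit{$\delta$-synchronized} if for all real $a,b$
\begin{equation}\label{sync}
P_i(a)\le P_j(b+\delta)\qquad\text{or}\qquad P_j(b)\le P_i(a+\delta).
\end{equation}
\end{definition}

For compatible clocks, (\ref{sync}) fails exactly when there are two possible joint readings $(s,t)$ and $(s',t')$ with $s'>s+\delta$ and $t'<t-\delta$. So one clock must not see a clear advance where the other sees a clear retreat. Readings of different clocks are never subtracted. A clock may speed up, slow down or stand still while others run. Different positive tolerances for different clocks can be made equal by a choice of units.

\begin{definition}
A clock $\Theta$ is a \textit{universal time with error $r$} if there are nondecreasing real functions $f_i$ on its spectrum such that for all $i$ and $a$
\begin{equation}\label{univ}
P_i(a-r)\le[\,f_i(\Theta)\le a\,]\le P_i(a+r).
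\end{equation}
\end{definition}

If $\Theta$ and $T_i$ are compatible, (\ref{univ}) says that $|T_i-f_i(\Theta)|\le r$ with certainty. In Hilbert space it says that $f_i(\Theta)$ lies between $T_i-r$ and $T_i+r$ in the spectral order \cite{olson}. Integration over $a$ then gives $\|T_i-f_i(\Theta)\|\le r$.

\begin{lemma}\label{chain}
A universal time with error $r$ exists if and only if there is a finite chain which, for all $i$ and $a$, has a member $C$ with $P_i(a)\le C\le P_i(a+2r)$.
\end{lemma}

\begin{proof}
The thresholds of a universal time form such a chain. Conversely, add $0$ and $\one$ to a given chain and write it as $0=C_0<\dots<C_M=\one$. Let $\Theta$ have the value $m$ on $C_m\bar C_{m-1}$. Let $m_i(a)$ be the largest $m$ with $C_m\le P_i(a+r)$. By assumption $P_i(a-r)\le C_{m_i(a)}$. The function $m_i$ is nondecreasing and right-continuous and runs from $0$ to $M$. With $f_i(m)=\min\{a:m_i(a)\ge m\}$ we have $[f_i(\Theta)\le a]=C_{m_i(a)}$, which gives (\ref{univ}).
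\end{proof}

Any two members of a chain are comparable. Lemma \ref{chain} therefore shows that \textit{clocks with a universal time of error $r$ are pairwise $2r$-synchronized}. Our problem is the converse.

\section{Two Toy Models}

Entanglement by itself does not produce a common time. The wave equation used as a model in \cite{roemer} has the solutions $f(x-y)+g(x+y)$. A discrete analogue with both terms present is the entangled state
\[
\sum_{x=-L}^{L}\bigl(|x,x\rangle+|x,-x\rangle\bigr).
\]
All four joint readings $(\pm L,\pm L)$ are possible. So the two clocks are not $\delta$-synchronized for any $\delta<2L$, even if one of them is reversed. The same argument excludes product states whenever both clocks range over more than $\delta$. For separated clocks in a pure state, nontrivial synchronization thus requires entanglement but does not follow from it.

The second model is a Condorcet cycle. Let $\delta>0$ and $n\ge3$. Take $n$ compatible clocks with exactly $n$ possible joint readings $E_1,\dots,E_n$, indexed cyclically:
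\begin{equation}\label{cycle}
T_j=2\delta\ \text{ on }E_j,\qquad T_j=0\ \text{ on }E_{j+1},\qquad T_j=\delta\ \text{ otherwise}.
\end{equation}
An equal superposition of the $n$ corresponding product states realizes this in ordinary quantum theory. Only the clock $T_j$ differs by more than $\delta$ between $E_j$ and $E_{j+1}$, and it does so for no other pair. Hence the clocks are pairwise $\delta$-synchronized.

Any $n-1$ of them have a universal time with error $\delta/2$. If $T_n$ is omitted, use the order $E_n,E_{n-1},\dots,E_1$. Let $f_j$ be $\delta/2$ up to $E_{j+1}$ and $3\delta/2$ from $E_j$ on.

All $n$ clocks together have no universal time with error $r<\delta$. Otherwise Lemma \ref{chain}, applied at $a=0$, would give mutually comparable propositions $C_j$ with $E_{j+1}\le C_j\le\bar E_j$. For the largest of them we would have $E_j\le C_{j-1}\le C_j\le\bar E_j$, which is impossible.

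So the error can double when the last clock is added, however large $n$ is. We shall see that in ordinary quantum theory nothing worse can happen.

\section{Emergence of a Universal Time}

We say that the clocks \textit{lie in a lattice} if their thresholds belong to a set of propositions in which any two elements have a least upper bound. This holds for compatible clocks, whose thresholds generate a Boolean algebra. It also holds for arbitrary clocks in ordinary quantum theory.

\begin{theorem}\label{main}
Let $T_1,\dots,T_n$ be pairwise $\delta$-synchronized clocks, not necessarily compatible.
\begin{enumerate}
\item[(a)] They have a universal time with error $5\delta/2$, whose thresholds are thresholds of the given clocks.
\item[(b)] If they lie in a lattice, they have a universal time with error $\delta$. For compatible clocks it can be taken to be a function of their joint reading.
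\item[(c)] For $\delta>0$ neither constant can be lowered. There is a system with $18$ clocks for which the least error is $5\delta/2$, and one with three compatible clocks for which it is $\delta$.
\end{enumerate}
\end{theorem}

The proof occupies points 1 to 4. Points 5 and 6 concern uniqueness and direction. Throughout, $h(P)$ denotes the number of distinct thresholds that imply $P$. It is strictly increasing on the finite ordered set of thresholds.

\subsection*{1. Existence}

Call a pair $(l,u)=(P_i(a),P_i(a+\delta))$ a \textit{step}. There are finitely many such pairs, among them $(0,0)$ and $(\one,\one)$. Condition (\ref{sync}), which is automatic for $i=j$, says that any two steps satisfy
\begin{equation}\label{steps}
l\le u'\qquad\text{or}\qquad l'\le u.
\end{equation}
A \textit{ladder} is a sequence of steps $(l_1,u_1),\dots,(l_M,u_M)$ with $u_m\le l_{m+1}$, in which no step occurs more than three times. Consider the ladders of maximal length $M$. Among them choose one for which
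\begin{equation}\label{lex}
\bigl(h(u_M),h(u_{M-1}),\dots,h(u_1)\bigr)
\end{equation}
is lexicographically smallest. It begins with three copies of $(0,0)$ and ends with three copies of $(\one,\one)$, since otherwise it could be lengthened. Its propositions $l_m,u_m$ form a chain.

Fix $i$ and $a$, and put $e_s=P_i(a+s\delta)$ for $s=0,\dots,5$. Suppose that no member of the chain lies between $e_0$ and $e_5$. Then $e_0\ne0$. So there is a last index $p$ with $e_0\not\le u_p$, and $p\le M-3$. We have $e_0\le u_{p+1}\le l_{p+2}$, and therefore $l_{p+2}\not\le e_5$.

Apply (\ref{steps}) to $(e_0,e_1)$ and $(l_p,u_p)$, and then to $(l_{p+2},u_{p+2})$ and $(e_4,e_5)$. This gives
\begin{equation}\label{strict}
l_p<e_1,\qquad e_4<u_{p+2}.
\end{equation}
The inequalities are strict because $l_p=e_1$ would give $e_0\le u_p$, and $e_4=u_{p+2}$ would give $l_{p+2}\le e_5$.

Now replace the three steps at positions $p,p+1,p+2$ by
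\[
(e_1,e_2),\quad(e_2,e_3),\quad(e_3,e_4).
\]
By (\ref{strict}) the new steps fit between their neighbours and differ from all retained steps. We obtain a ladder of length $M$ in which $h(u_{p+2})$ has decreased and all later steps are unchanged. This contradicts the minimality of (\ref{lex}).

Hence the chain has a member between $P_i(a)$ and $P_i(a+5\delta)$ for all $i$ and $a$. Lemma \ref{chain} proves (a).

\subsection*{2. The lattice case}

We claim that
\begin{equation}\label{rank}
h(P_i(a))\le h(P_j(b))\quad\Longrightarrow\quad P_i(a-\delta)\le P_j(b+\delta).
\end{equation}
By (\ref{sync}), either the conclusion holds or $P_j(b)\le P_i(a)$. In the second case the premise forces $P_j(b)=P_i(a)$, and the conclusion holds again. The least upper bounds
\[
C_v=\bigvee\{P_i(a-\delta):\ h(P_i(a))\le v\},\qquad v=1,2,\dots,
\]
form a finite chain. For $v=h(P_j(b))$ we have $P_j(b-\delta)\le C_v$ by definition and $C_v\le P_j(b+\delta)$ by (\ref{rank}). Lemma \ref{chain} proves (b). The model (\ref{cycle}) with $n=3$ shows that this constant is optimal.

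\subsection*{3. Four steps are not enough}

Point 1 used five consecutive steps. We construct a finite ordered set $\Pi$ in which four do not suffice.

Its lower half $\mathcal L$ has the fifteen elements $x_0^i,x_1^i,x_2^i,y_0^i,y_1^i$, with $i$ taken modulo $3$. The $x_0^i$ and $y_0^i$ are minimal. The remaining order relations are given by the following table, which is closed under transitivity.
\[
\begin{array}{c|l}
\text{element}&\text{all elements of $\mathcal L$ strictly below it}\\\hline
x_1^i&x_0^i,\ x_0^{i+1},\ y_0^i\\[2pt]
x_2^i&x_1^i,\ x_1^{i+1},\ x_0^i,\ x_0^{i+1},\ x_0^{i+2},\ y_0^i,\ y_0^{i+1}\\[2pt]
y_1^i&x_1^{i+1},\ x_0^{i+1},\ x_0^{i+2},\ y_0^i,\ y_0^{i+1}
\end{array}
\]
The upper half $\mathcal L^*=\{d^*:d\in\mathcal L\}$ is a copy of $\mathcal L$ with the order reversed. For $c,d\in\mathcal L$ we put $c<d^*$ unless both $c$ and $d$ are of type $x_2$. This is transitive because the $x_2^i$ are maximal in $\mathcal L$. Adding bounds $0$ and $1=0^*$ gives $\Pi$.

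Consider the eighteen \textit{segments}
\begin{align*}
X^{ik}:&\quad x_0^i<x_1^i<x_2^i<(y_1^k)^*<(y_0^k)^*,\\
Y^{ik}:&\quad y_0^i<y_1^i<(x_2^k)^*<(x_1^k)^*<(x_0^k)^*.
\end{align*}
Their steps are the pairs of consecutive elements.

\textit{Any two of these steps satisfy (\ref{steps}).} The steps inside $\mathcal L$ are $\alpha^i=(x_0^i,x_1^i)$, $\beta^i=(x_1^i,x_2^i)$ and $\gamma^i=(y_0^i,y_1^i)$. The table gives the following.
\begin{itemize}
\item Two different steps of the same kind are covered by $x_0^{i+1}<x_1^i$, $x_1^{i+1}<x_2^i$ and $y_0^{i+1}<y_1^i$.
\item For $\alpha^i,\beta^j$ we have $x_0^i<x_2^j$.
\item For $\alpha^j,\gamma^i$ we have $x_0^j<y_1^i$ if $j\ne i$, and $y_0^i<x_1^i$ if $j=i$.
\item For $\beta^j,\gamma^i$ we have $y_0^i<x_2^j$ if $i\in\{j,j+1\}$, and $x_1^j<y_1^i$ if $i=j-1$.
\end{itemize}
Two steps inside $\mathcal L^*$ are covered by symmetry. In all other cases the steps can be named so that $l\in\mathcal L$ and $u'\in\mathcal L^*$. Then $l<u'$ unless $l$ is of type $x_2$ and $u'$ of type $x_2^*$. In that case $l'$ is of type $y_1$ and $u$ of type $y_1^*$, so $l'<u$.

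\textit{No chain in $\Pi$ has a member between the ends of every segment.} The table shows two facts about $c\in\mathcal L\cup\{0\}$. There is always an $i$ with $y_0^i\not\le c$. If $c$ is not of type $x_2$, there is also an $i$ with $x_0^i\not\le c$.

Take a chain, which we may assume to contain $0$ and $1$. Let $c$ be its largest member in $\mathcal L\cup\{0\}$, and $d^*$ its smallest member in $\mathcal L^*\cup\{1\}$. As $c$ and $d^*$ are comparable, $c$ and $d$ are not both of type $x_2$.

If $c$ is not of this type, choose $i,k$ with $x_0^i\not\le c$ and $y_0^k\not\le d$. No member of the chain in the lower half lies above $x_0^i$, and none in the upper half lies below $(y_0^k)^*$. So the chain misses the interval between the ends of $X^{ik}$. If $d$ is not of type $x_2$, the symmetric argument applies to some $Y^{ik}$.

\subsection*{4. Realization in Weak Quantum Theory}

We need a system that contains $\Pi$ and whose additional propositions are of no help. We use two known results.

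\begin{itemize}
\item For a bounded lattice $\Lambda$, let $K(\Lambda)$ be the set of chains $c_1<\dots<c_{2m}$ of even length, read as formal unions $[c_1,c_2)\cup\dots\cup[c_{2m-1},c_{2m})$. Put $p\le q$ if every interval of $p$ is contained in an interval of $q$. Then $K(\Lambda)$ is an orthomodular lattice, and its maximal Boolean subalgebras are the $K(\Gamma)$ for the maximal chains $\Gamma$ of $\Lambda$. See \cite{kalmbach,harding} and \cite[Theorem 3.2]{hk}.

\item In an orthomodular lattice let $\varphi_p(w)=p\wedge(p^\perp\vee w)$ be the Sasaki projection. Then $\varphi_p(q)=p\wedge q$ if and only if $p$ and $q$ lie in a common Boolean subalgebra. In that case $\varphi_p\varphi_q=\varphi_{p\wedge q}$ \cite{foulis}.
\end{itemize}

Let $\Lambda$ be the Dedekind--MacNeille completion of $\Pi$. As propositions take the maps $\varphi_p$ for those $p\in K(\Lambda)$ whose endpoints all lie in $\Pi$, with negation $\varphi_{p^\perp}$. Let $z$ be the top element of $K(\Lambda)$, let $\mathcal Z$ be its orbit under these maps, and let $o$ be the bottom element.

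Since $\varphi_p(z)=p$, different $p$ give different propositions. If $\varphi_p$ and $\varphi_q$ commute on $z$, then $\varphi_p(q)=\varphi_q(p)\le q$, so that $\varphi_p(q)=p\wedge q$. It follows that two propositions are compatible exactly when their endpoints together form a chain. Finitely many pairwise compatible propositions therefore lie in the Boolean algebra $K(\Gamma)$ of a chain $\Gamma\subset\Pi$ containing $0$ and $1$. All rules of Chapter 2 hold, and implication is the order of $K(\Lambda)$.\footnote{If, as in \cite{wqt}, all products of propositions are to count as observables, give each product that is not a proposition a one-point spectrum.}

The map $c\mapsto[0,c)$ embeds $\Pi$ into the propositions, with $[0,0)$ the empty union. Put $\kappa(p)=c$ if $[0,c)$ is an interval of $p$, and $\kappa(p)=0$ if no interval of $p$ starts at $0$. Then $\kappa$ is order-preserving, takes values in $\Pi$, and is a left inverse of the embedding.

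To each segment $e_0<\dots<e_4$ associate the clock with thresholds
\[
P(a)=[0,e_s)\quad\text{for } s\delta\le a<(s+1)\delta,\quad s=0,\dots,4,
\]
with $P(a)=0$ for $a<0$ and $P(a)=\one$ for $a\ge5\delta$. Each step of these eighteen clocks is a step of point 3, or has $l=0$ or $u=\one$. So the clocks are pairwise $\delta$-synchronized.

Suppose they had a universal time with error $r<5\delta/2$. Lemma \ref{chain} would give a chain with a member between $P(0)=[0,e_0)$ and $P(2r)\le[0,e_4)$ for every segment. Its image under $\kappa$ would contradict point 3. This completes the proof of Theorem \ref{main}. \hfill$\Box$

\subsection*{5. Uniqueness}

The labels of a universal time are arbitrary. Its content is the \textit{history} $m\mapsto(f_1(m),\dots,f_n(m))$, a sequence that is nondecreasing in every coordinate.

\begin{proposition}
Let $\Theta,\Theta'$ be universal times with errors $r,r'$ and functions $f_i,f_i'$. They need not be compatible. For every reading $m$ of $\Theta$ there is a reading $m'$ of $\Theta'$ with $|f_i(m)-f_i'(m')|\le r+r'$ for all $i$ simultaneously.
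\end{proposition}

\begin{proof}
Put $R=r+r'$. From (\ref{univ}),
\[
[f_i'(\Theta')\le a-R]\le[f_i(\Theta)\le a]\le[f_i'(\Theta')\le a+R].
\]
Use the right inequality at $a=f_i(m)$, and the negation of the left one at $a$ slightly below $f_i(m)$. We find that $[\Theta=m]$ implies both $[f_i'(\Theta')\le f_i(m)+R]$ and $[f_i'(\Theta')\ge f_i(m)-R]$. These correspond to initial and final parts of the spectrum of $\Theta'$. As $i$ varies, the smallest initial part and the smallest final part must intersect, because $[\Theta=m]\ne0$. Any $m'$ in their intersection will do.
\end{proof}

\subsection*{6. Direction}

A material clock need not come with a preferred direction, so we now allow $T_i$ to be replaced by $-T_i$. Reversing both clocks preserves (\ref{sync}). This follows by negation, because strict and non-strict thresholds give the same condition for finite spectra. The \textit{range} of a clock is the difference between its extreme readings.

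\begin{proposition}
Let all ranges exceed $3\delta$. Suppose that any set of at most three clocks becomes pairwise $\delta$-synchronized after suitable reversals. Then exactly two choices of signs make all clocks pairwise $\delta$-synchronized, and they are opposite to each other.
\end{proposition}

\begin{proof}
We first show that a clock $S$ cannot be $\delta$-synchronized with both $T$ and $-T$. Suppose it is. Let $s_\pm,t_\pm$ be the extreme readings, and put
\[
A=[S\le s_-+\delta],\qquad B=[S\ge s_+-\delta],\qquad T_\pm=[T=t_\pm].
\]
Condition (\ref{sync}) at the lowest readings of $S$ and $\pm T$ gives
\begin{align*}
[S=s_-]&\le[T\le t_-+\delta]\quad\text{or}\quad T_-\le A,\\
[S=s_-]&\le[T\ge t_+-\delta]\quad\text{or}\quad T_+\le A.
\end{align*}
The first alternatives exclude each other, so one of $T_\pm$ implies $A$. In the same way one of them implies $B$. Since $A$ and $B$ are exclusive, we may reverse $T$ if necessary and assume $T_+\le A$ and $T_-\le B$.

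Now (\ref{sync}) gives $A\le[T\le t_-+\delta]$ or $T_-\le[S\le s_-+2\delta]$. The first alternative forces $T_+=0$. The second forces $T_-=0$, since $s_-+2\delta<s_+-\delta$. Both are impossible.

Each pair thus has a unique relative sign $\sigma_{ij}$, and the hypothesis gives $\sigma_{ij}\sigma_{jk}\sigma_{ki}=1$. The admissible choices are $(\sigma_{1i})_i$, with $\sigma_{11}=1$, and its negative.
\end{proof}

Pairs do not suffice. For the joint readings $(0,0,0)$, $(L,0,0)$, $(0,L,0)$, $(0,0,L)$ with $L>3\delta$, all three relative signs are $-1$.

\medskip

We can now compare with the closest earlier work. The construction of a universal time in R\"omer's scenario \cite{roemer} has become a theorem with optimal constants, and his assumption that the clocks commute turns out to be unnecessary. The alignment of arrows by correlations was proposed by Primas \cite{primas} in a Hilbert space setting; point 6 gives a criterion for it that needs no Hilbert space.

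The form of condition (\ref{steps}) goes back to the theory of interval orders \cite{wiener,fishburn}, where it is required of all strictly ordered pairs. Ordered sets without two long incomparable chains are studied in \cite{djw}, with a different aim. We impose the condition only on the steps of the clocks. The extremal ladder of point 1 and the obstruction of point 3 do not seem to occur in this literature.

\section{Synchronization with a Probability of Failure}

Physical clocks exclude a wrong order only with high probability. To treat this we pass to ordinary quantum theory. Let the clocks belong to an operator algebra with a \textit{tracial} state $\omega$, that is, $\omega(AB)=\omega(BA)$. This covers two situations.

\begin{itemize}
\item The clocks commute, as in \cite{roemer}, and the state is arbitrary.
\item The clocks are arbitrary observables on one half of a maximally entangled pair. Then $\omega(P\bar Q)$ is the probability of finding $P$ true on one side and the transpose of $Q$ false on the other.
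\end{itemize}

Write $P\le_\eps Q$ if $\omega(P\bar Q)\le\eps$. Clocks are \textit{$(\delta,\eps)$-synchronized} if (\ref{sync}) holds with $\le_\eps$ in place of $\le$. This relation is not transitive, so Chapter 5 does not apply.

We now let $\Theta$ be a generalized measurement with values $1,\dots,K+1$. Let $0=F_0\le F_1\le\dots\le F_{K+1}=\one$ be the positive operators of the events $\Theta\le x$. We say that $\Theta$ has \textit{error $r$ and failure probability $\eta$} if there are nondecreasing index functions $x_i(a)$ such that for all $i,a$
\begin{equation}\label{noisy}
\omega\bigl(P_i(a-r)(\one-F_{x_i(a)})\bigr)\le\eta,\qquad
\omega\bigl(F_{x_i(a)}\bar P_i(a+r)\bigr)\le\eta .
\end{equation}
This is (\ref{univ}), with each implication allowed to fail with probability $\eta$.

\begin{theorem}\label{noise}
Let $0<\eps\le1/2$.
\begin{enumerate}
\item[(a)] Any finite family of pairwise $(\delta,\eps)$-synchronized clocks has a universal time with error $3\delta$ and failure probability at most $8\eps\log_2(16/\eps)$. It is measured by at most $\log_2(1/\eps)+2$ successive tests of thresholds of the given clocks.
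\item[(b)] For all $\delta,r\ge0$ there are commuting, pairwise $(\delta,\eps)$-synchronized clocks for which every universal time with error $r$ has failure probability at least $\frac{\eps}{4}\log_2\frac1{4\eps}$.
\end{enumerate}
\end{theorem}

Neither the dimension nor the number of clocks enters. By contrast, the rounding theorem for $N$ general almost commuting projections in \cite[Theorem A.1]{cvy} loses a factor proportional to $N$. The bisection and the dyadic example below are adapted from monotonicity testing \cite{ekkrv}. The estimate in step 3 is a form of the quantum union bound \cite{gao,ov}.

\begin{proof}[Proof of (a)]
Put $h_i(a)=\omega(P_i(a))$. The analogue of (\ref{rank}) is
\begin{equation}\label{rank2}
h_i(a)\le h_j(b)\quad\Longrightarrow\quad P_i(a-\delta)\le_\eps P_j(b+\delta).
\end{equation}
Indeed, either the conclusion holds or $P_j(b)\le_\eps P_i(a)$. In the second case the identity
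\begin{equation}\label{diff}
\omega(P\bar Q)-\omega(Q\bar P)=\omega(P)-\omega(Q)
\end{equation}
gives $P_i(a)\le_\eps P_j(b)$. The conclusion follows because $\omega(AB)\ge0$ for positive $A,B$.

\textit{1. Selection.} Call $[h_i(a-\delta),h_i(a+\delta)]$ the \textit{window} of $(i,a)$. There are finitely many distinct windows. We select windows $[\lambda_m,\rho_m]$ by the usual greedy rule. Start with $\rho_0=0$. At stage $m$, among the unused windows with left end at least $\rho_{m-1}$, take one with the smallest right end. Stop when none is available. Let $C_m=P_i(a)$ for a pair $(i,a)$ having the $m$-th selected window. By (\ref{rank2}), $C_m\le_\eps C_{m'}$ for $m<m'$.

Fix $(j,b)$, and put $u=h_j(b-2\delta)$, $v=h_j(b)$, $w=h_j(b+2\delta)$. Both $[u,v]$ and $[v,w]$ are windows. We claim that some selected window lies in $[u,w]$. Let $p$ be the last stage with $\lambda_p<u$, or $p=0$ if there is none. If $p>0$, then $[u,v]$ was available at stage $p$. So $\rho_p\le v$ in either case. Hence $[v,w]$ is available at stage $p+1$, which gives $u\le\lambda_{p+1}\le\rho_{p+1}\le w$.

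Let $m_j(b)$ be the last $m$ with $\rho_m\le w$. It is nondecreasing in $b$, and its window lies in $[u,w]$. By (\ref{rank2}),
\begin{equation}\label{sand}
P_j(b-3\delta)\le_\eps C_{m_j(b)}\le_\eps P_j(b+3\delta).
\end{equation}

\textit{2. Thinning.} The numbers $\omega(C_m)$ are nondecreasing. Group the $C_m$ by the integer part of $\omega(C_m)/\eps$, and keep one from each group. This leaves $D_1,\dots,D_K$ with $K\le1/\eps+1$ and $D_x\le_\eps D_y$ for $x\le y$. If $D$ represents the group of $C$, then (\ref{diff}) gives
\begin{equation}\label{thin}
\omega(C\bar D)\le2\eps,\qquad\omega(D\bar C)\le2\eps.
\end{equation}
Let $x_j(b)$ be the index of the group of $C_{m_j(b)}$.

\textit{3. Bisection.} Determine $\Theta$ by binary search with projective tests of the $D_y$. The answer yes means $\Theta\le y$, and no means $\Theta>y$. This takes at most $k=\lceil\log_2(K+1)\rceil\le\log_2(1/\eps)+2$ tests. We show that
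\begin{equation}\label{bis}
\omega(D_x(\one-F_x))\le4k\eps,\qquad\omega(F_x\bar D_x)\le4k\eps.
\end{equation}
It suffices to prove the first inequality. The second follows by taking negations and reversing the order.

Let $y_1,\dots,y_s=x$ be the path to $x$ in the search tree. Consider the experiment that tests all of $D_{y_1},\dots,D_{y_s}$ in turn. It coincides with the search until the latter leaves this path. If every test with $y_t\ge x$ answers yes, the search ends with $\Theta\le x$. Define
\[
\Phi_t(X)=\begin{cases}D_{y_t}XD_{y_t}&\text{if }y_t\ge x,\\
D_{y_t}XD_{y_t}+\bar D_{y_t}X\bar D_{y_t}&\text{if }y_t<x,\end{cases}
\]
and put $v_0=D_x$, $v_t=\Phi_t(v_{t-1})$. The $v_t$ are positive, and by traciality
\[
\omega(D_xF_x)\ge\omega(v_s)\ge\omega(D_xv_s).
\]

Each $\Phi_t$ is an orthogonal projection for the scalar product $\langle X,Y\rangle=\omega(X^*Y)$, whose norm we denote by $\|\cdot\|_2$. Write $D=D_{y_t}$. If $y_t\ge x$, put $A=D_xDD_x$. Then
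\[
\|v_0-\Phi_tv_0\|_2^2=\omega(D_x-A^2)\le2\omega(D_x-A)\le2\eps.
\]
If $y_t<x$, put $B=DD_xD$. Then
\[
\|v_0-\Phi_tv_0\|_2^2=2\omega(B-B^2)\le2\omega(D-B)\le2\eps.
\]
For $\Delta=\|v_0\|_2^2-\langle v_0,v_s\rangle$, the Cauchy--Schwarz inequality and Pythagoras' theorem now give
\[
\Delta=\sum_{t=1}^s\langle v_0-\Phi_tv_0,\,v_{t-1}-v_t\rangle
\le\sqrt{2s\eps}\,\sqrt{\|v_0\|_2^2-\|v_s\|_2^2}\le\sqrt{2s\eps}\,\sqrt{2\Delta}.
\]
The last step uses $\|v_0-v_s\|_2^2\ge0$. Thus $\Delta\le4s\eps$, which proves (\ref{bis}).

\textit{4. Conclusion.} For projections $P,Q$ and $0\le G\le\one$, insert $Q+\bar Q$ into $G^{1/2}P$. The triangle inequality for $\|\cdot\|_2$ gives
\[
\sqrt{\omega(PG)}\le\sqrt{\omega(P\bar Q)}+\sqrt{\omega(QG)}.
\]
Using this twice to combine (\ref{sand}), (\ref{thin}) and (\ref{bis}), we obtain both inequalities (\ref{noisy}) with $r=3\delta$ and
\[
\eta=\bigl(1+\sqrt2+2\sqrt k\,\bigr)^2\eps\le(12+8k)\eps\le8\eps\log_2(16/\eps).\qedhere
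\]
\end{proof}

\begin{proof}[Proof of (b)]
Let $k$ be the largest integer with $2(2^k-1)\eps\le1$, so that $k>\log_2\frac1{4\eps}$. Take $N=2^k$ commuting clocks, each with the two readings $0$ and $L>2r$. Describe a joint reading by the set $U\subset\{1,\dots,N\}$ of clocks showing $0$.

There are $N-1$ dyadic blocks $B=(p,p+2q]$ of length at least two. For each of them give probability $\eps$ to each of the sets
\[
U_B=(p+q,N],\qquad V_B=(p,p+q]\cup(p+2q,N].
\]
Give the remaining probability to the empty set. For $i<j$, the event $i\in U$, $j\notin U$ occurs only on $V_B$, where $B$ is the smallest block containing $i$ and $j$. Thus $P_i(0)\le_\eps P_j(0)$. All other thresholds equal these or are trivial, so the clocks are $(\delta,\eps)$-synchronized.

Let $\Theta$ satisfy (\ref{noisy}). By traciality, $\Theta$ and $U$ have an ordinary joint distribution. The sets $G_t=\{i:t\le x_i(L/2)\}$ are nested. By (\ref{noisy}) at $a=L/2$, the symmetric difference $G_\Theta\triangle U$ has expected size at most $2N\eta$.

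For any two nested sets $G,G'$ we have
\[
|G\triangle U_B|+|G'\triangle V_B|\ge q.
\]
Indeed, if $G\subset G'$, every element of the right half of $B$ is counted at least once. If $G'\subset G$, the same holds for the left half. Average this inequality over the conditional distributions of $\Theta$ given $U_B$ and given $V_B$, and sum over the blocks. This yields
\[
2N\eta\ge\eps\sum_Bq=\eps kN/2,
\]
so $\eta\ge k\eps/4$.
\end{proof}

\section{Limits, Remarks, Questions}

\begin{itemize}
\item The individual times, each with its own order, are our starting point. We have proved the passage from these to a common time. We have not derived the individual times from the split between observer and world, nor a law of motion. Uniqueness holds relative to the given clocks, so the ambiguity in their choice \cite{stoica} remains.

\item The construction uses only implications between thresholds. It supplies an order and involves no distinguished present, which makes precise the loss of A-character described in \cite{roemer}. By point 6 of Chapter 5, the correlations leave exactly one overall direction open, and the arrow of a single observer fixes it.

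\item Approximate commutativity is a consequence of synchronization. In Hilbert space, Theorem \ref{main} places all $T_i$ within norm distance $\delta$ of the commuting operators $f_i(\Theta)$. No decoherence mechanism is used.

\item The gap between the constants $1$ and $5/2$ is a quantitative difference between ordinary and Weak Quantum Theory. Synchronized clocks whose best universal time has an error greater than $\delta$ cannot lie in a lattice, and so they have no description by Hilbert space projections with the same implications.

\item We do not know whether Theorem \ref{noise} has an analogue for noncommuting clocks in non-tracial states. The smallest error for which its failure probability can be kept of order $\eps\log(1/\eps)$ is also open.
\end{itemize}

\end{document}
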